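\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\cT}{\mathcal T}

\title[Growth tightness for group algebras]{Growth tightness for group algebras of acylindrically hyperbolic groups and Zariski dense groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group which is either acylindrically hyperbolic with no nontrivial finite normal subgroup, or Zariski dense in an adjoint simple algebraic group over an arbitrary field. We prove that dividing the group algebra of $\Gamma$ by any nonzero two-sided ideal strictly lowers the exponential growth rate, for every finite generating set and every field of coefficients. More generally, a cyclic module that grows as fast as $\Gamma$ contains arbitrarily large linearly independent balls. The statement on ideals was known for free groups with a free basis, by work of Bahturin and Olshanskii, and it is the linear form of the growth tightness problem of Grigorchuk and de la Harpe.

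As an application, a confined subgroup of such a Zariski dense group has strictly more than half of its growth rate. We also show that a confined subgroup of a Zariski dense discrete subgroup of a simple Lie group has at least half of its critical exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Statements of Main Results}
Throughout, $\Gamma$ is a group with a finite symmetric generating set $S$. We write $|g|$ for word length, $B_n$ for the ball of radius $n$, and
\[
\omega(\Gamma)=\lim_{n\to\infty}\frac1n\log|B_n|
\]
for the \emph{growth rate}. Grigorchuk and de la Harpe \cite{GH} call $(\Gamma,S)$ \emph{growth tight} if every quotient by an infinite normal subgroup has a smaller growth rate. They showed that a nonabelian free group with a free basis has this property, and that $F_2\times F_2$ with its usual generators does not. Growth tightness was then established for hyperbolic groups by Arzhantseva--Lysenok \cite{AL}, for free products by Sambusetti \cite{Sa}, and in the presence of contracting elements by Yang \cite{Ya} and Arzhantseva--Cashen--Tao \cite{ACT}. For word metrics, these developments recently led to the following theorem.

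\begin{thm}[Ding--Yang \cite{DY3}]\label{thm:DY}
A finitely generated acylindrically hyperbolic group is growth tight for every finite generating set.
\end{thm}

Such results measure the effect of imposing a relation $g=1$. We are interested in the effect of an arbitrary linear relation $\sum c_g\,g=0$. Let $\Bbbk$ be a field and let $M=\xi\,\Bbbk[\Gamma]$ be a cyclic right module. Its growth rate is
\[
\omega(M)=\limsup_{n\to\infty}\frac1n\log\dim\operatorname{span}\{\xi g:g\in B_n\}\le\omega(\Gamma).
\]
Quotient algebras $\Bbbk[\Gamma]/I$ are examples, and so are the permutation modules $\Bbbk[H\backslash\Gamma]$, whose growth rate is that of the Schreier graph. Linear relations are understood in free groups.

\begin{thm}[Bahturin--Olshanskii \cite{BO}]\label{thm:BO}
Let $\Gamma$ be a nonabelian free group, generated by a free basis and its inverses. A cyclic module with $\omega(M)=\omega(\Gamma)$ is faithful over $\Bbbk[\Gamma]$. Equivalently, $\omega(\Bbbk[\Gamma]/I)<\omega(\Gamma)$ for every two-sided ideal $I\neq0$.
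\end{thm}

Their proof treats the leading monomial of a relation as a forbidden subword, and so depends on the normal form in a free group. Chaynikov \cite{Ch} extended parts of \cite{BO} on permutation actions to hyperbolic groups. We know of no extension of Theorem \ref{thm:BO} itself, even to surface groups. Our main theorem gives one for all acylindrically hyperbolic groups for which it can hold, and for a class of linear groups with no negative curvature assumption. We consider two types of finitely generated groups:
\begin{itemize}
\item[(H)] $\Gamma$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup;
\item[(L)] $\Gamma$ is Zariski dense in a connected simple algebraic group of adjoint type over an algebraically closed field.
\end{itemize}
In (L) the characteristic is arbitrary and no discreteness is assumed.

\begin{thm}\label{thm:main}
Let $\Gamma$ be of type {\rm(H)} or {\rm(L)}, let $S$ be any finite symmetric generating set, and let $F\subset\Gamma$ be finite. There is $\epsilon>0$ with the following properties, for every field $\Bbbk$.
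\begin{itemize}
\item[(1)] If $M=\xi\,\Bbbk[\Gamma]$ and the family $(\xi gf)_{f\in F}$ is linearly dependent for every $g\in\Gamma$, then $\omega(M)\le\omega(\Gamma)-\epsilon$.
\item[(2)] If a two-sided ideal $I$ contains a nonzero element supported in $F$, then
\[
\omega(\Bbbk[\Gamma]/I)\le\omega(\Gamma)-\epsilon.
\]
\end{itemize}
In particular, every cyclic module with $\omega(M)=\omega(\Gamma)$ is faithful.
\end{thm}

Finite normal subgroups must be excluded, because dividing by one does not change the growth rate. The example $F_2\times F_2$ shows that ``simple'' cannot be replaced by ``semisimple.''

\subsection{Ideas of the Proof}
A normal subgroup partitions $\Gamma$ into cosets, and the proofs cited above work with a system of coset representatives. A relation with three or more terms gives no partition. It only says that, for a suitable finite set $T$ and every factorization $y=pq$, the vector $\xi y$ is a linear combination of the vectors $\xi ptq$, $t\in T$. A long word can be cut in many places, so $\xi y$ can be recovered from many disjoint sets of bounded size. This is the situation of a locally decodable code. As in the argument of Katz and Trevisan \cite{KT}, a sparse random subset of a ball then spans most of the ball.

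One round of sampling saves only a small power of the radius. To save more we use many rounds, and we sample \emph{shadows} instead of group elements. In round $j$ a random set of shadows of depth $j\Delta$ is marked, and the word is cut at a place where all the resulting words land in marked shadows. Later rounds act at greater depths and do not undo this. Whether an element lies in a marked shadow does not depend on the way it was produced, so the savings of different rounds multiply.

These savings have to be compared with $e^{\omega(\Gamma)n}$, which may be smaller than $|B_n|$. We therefore show that $B_n$ contains only $O(e^{\omega(\Gamma)n})$ elements of any given geometric size. The method is to multiply such elements, with separators in general position, and to recover the factors from their shadows. It is used in various forms by Quint \cite{Q}, Fujiwara--Sela \cite{FS} and Skenderi \cite{Sk}; the choice of separators from a fixed finite set is due to Abels--Margulis--Soifer \cite{AMS}. For groups of type (L), the product formula takes the place of discreteness.

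\subsection{Applications}
A subgroup $H<\Gamma$ is \emph{confined} if some finite subset of $\Gamma\smallsetminus\{1\}$ meets every conjugate of $H$. Nontrivial normal subgroups are confined. Write $\omega(H\backslash\Gamma)$ for the growth rate of the Schreier graph, and $\omega(H)=\limsup\frac1n\log|H\cap B_n|$.

\begin{thm}\label{thm:cogrowth}
If $\Gamma$ is of type {\rm(L)} and $H<\Gamma$ is confined, then for every $S$,
\[
\omega(H)\ \ge\ \omega(\Gamma)-\tfrac12\,\omega(H\backslash\Gamma)\ >\ \tfrac12\,\omega(\Gamma).
\]
\end{thm}

The first inequality was found by Jaerisch--Matsuzaki \cite{JM} for normal subgroups of free groups. Inequalities of both kinds are known for groups with contracting elements \cite{AC,CGYZ,DY1} and for acylindrically hyperbolic groups \cite{DY2,DY3}.

The second application concerns the critical exponent $\delta$ for the Riemannian metric of a symmetric space. Tsouvkas \cite[Theorem A.1]{DO} proved the inequality below for infinite normal subgroups of non-elementary Borel Anosov groups. Here finite generation is not required.

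\begin{thm}\label{thm:riem}
Let $G$ be a connected noncompact simple Lie group with trivial center, $\Gamma<G$ a Zariski dense discrete subgroup, and $H$ a confined subgroup of $\Gamma$. Then $\delta(H)\ge\frac12\delta(\Gamma)$.
\end{thm}

\subsection{Outline of the Paper}
Section \ref{sec:prelim} turns Theorem \ref{thm:main} into a combinatorial statement and lists the geometric input, under the name of a shadow system. Sections \ref{sec:hyp} and \ref{sec:lin} construct shadow systems on groups of types (H) and (L). Section \ref{sec:proof} contains the sampling argument, and Section \ref{sec:app} the applications.

\section{Preliminaries on Closures and Shadow Systems}\label{sec:prelim}

We abbreviate $\omega=\omega(\Gamma)$. Groups of types (H) and (L) contain nonabelian free subgroups, so $\omega>0$ for them.

\subsection{A closure operator}
Let $E\subset\Gamma\smallsetminus\{1\}$ be finite and nonempty. Call $Y\subset\Gamma$ \emph{closed} if
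\[
pEq\subset Y\ \Longrightarrow\ pq\in Y\qquad(p,q\in\Gamma),
\]
and let $\cl(R)$ be the smallest closed set containing $R$. This operator commutes with left and right translations. An \emph{$E$-product} is a set of the form $(a_1Ea_1^{-1})\cdots(a_mEa_m^{-1})$, with $m\ge1$ and $a_i\in\Gamma$.

\begin{lem}\label{lem:closure}
We have $\cl(R)\cl(R')\subset\cl(RR')$. If $T$ is an $E$-product, then $pq\in\cl(pTq)$ for all $p,q\in\Gamma$.
\end{lem}

\begin{proof}
Left invariance gives $Rx\subset\cl(RR')$ for $x\in\cl(R')$. Right invariance then gives $\cl(R)x\subset\cl(RR')$. Since $1\in\cl(aEa^{-1})$ for every $a$, it follows that $1\in\cl(T)$.
\end{proof}

\begin{lem}\label{lem:module}
Let $M$ and $F$ be as in Theorem \ref{thm:main}{\rm(1)}, and suppose that $E$ contains $FF^{-1}\smallsetminus\{1\}$. If $n\ge1$ and $B_n\subset\cl(R)$, then $\omega(M)\le\frac1n\log|R|$.
\end{lem}

\begin{proof}
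Given $p,q$, take a relation $\sum_f c_f\,\xi pf=0$ with some $c_{f_0}\ne0$, and multiply it on the right by $f_0^{-1}q$. This puts $\xi pq$ in the span of $\xi pEq$. Hence $\{g:\xi g\in V\}$ is closed for every subspace $V\subset M$. By Lemma \ref{lem:closure}, $B_{jn}\subset\cl(R^j)$. So the span of $\xi B_{jn}$ has dimension at most $|R|^j$ for all $j$.
\end{proof}

\subsection{Shadow systems}
In the next definition, $N$ plays the role of the distance to a base point, and $(\cdot|\cdot)_\iota$ that of a Gromov product. In higher rank several such products are needed.

\begin{defn}\label{def:system}
A \emph{shadow system} on $\Gamma$ consists of a function $N:\Gamma\to[0,\infty)$, a finite set $\mathcal I$ and, for each $\iota\in\mathcal I$, a symmetric function $(\cdot|\cdot)_\iota:\Gamma\times\Gamma\to\mathbb R$ and a function $d_\iota:\Gamma\to\mathbb R$ with $d_\iota(y)\le(y|y)_\iota$. We require the following for some $\sigma\ge1$ and all $\iota$.
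\begin{itemize}
\item[(S1)] For $x,y,z\in\Gamma$ and $s\in S$, we have $(1|y)_\iota\le\sigma$,
\[
(x|z)_\iota\ge\min\{(x|y)_\iota,(y|z)_\iota\}-\sigma,\qquad |(xs|y)_\iota-(x|y)_\iota|\le\sigma .
\]
\item[(S2)] For each $r>0$, the set $\{x:(x|x)_\iota\ge r\}$ is partitioned into \emph{$(\iota,r)$-cells}. Elements $x,x'$ of one cell satisfy $(x|x')_\iota\ge r-\sigma$. For each $y\in\Gamma$, at most $\sigma$ cells contain an element $x$ with $(x|y)_\iota\ge r$.
\item[(S3)] $N(y)\le\sigma(1+|y|)$ and $\max_\iota d_\iota(y)\ge N(y)/\sigma-\sigma$.
\item[(S4)] $|\{y\in B_n:N(y)\le D\}|\le\sigma(1+D)^\sigma e^{\omega n}$ for all $n,D\ge0$.
\end{itemize}
Moreover, for every finite nonempty $E\subset\Gamma\smallsetminus\{1\}$ there must be a finite family $\cT$ of $E$-products and a constant $C>0$ with two further properties.
\begin{itemize}
\item[(S5)] For all $p,q\in\Gamma$ there is $T\in\cT$ such that, for $y=pq$, all $y'\in pTq$ and all $\iota$,
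\[
|(y'|y)_\iota-(p|y)_\iota|\le C,\qquad d_\iota(y')+N(y')\ge d_\iota(y)+N(y)-C.
\]
\item[(S6)] For every $x\ne1$ there is $T\in\cT$ none of whose elements commutes with $x$.
\end{itemize}
\end{defn}

Property (S4) will be obtained from the following observation.

\begin{lem}\label{lem:count}
Let $A\subset B_n$, and let $\Phi:A\times\Gamma\to\Gamma$ be at most $C$-to-one, with $|\Phi(g,b)|\le n+L+|b|$. Then $|A|\le Ce^{\omega(n+L)}$.
\end{lem}

\begin{proof}
For every $m$ we have $|B_{m+n+L}|\ge|A||B_m|/C$. Therefore $|B_{j(n+L)}|\ge(|A|/C)^j$ for all $j$.
\end{proof}

\section{Shadow Systems on Acylindrically Hyperbolic Groups}\label{sec:hyp}

Let $\Gamma$ be of type (H). We use four known results.
\begin{itemize}
\item[(a)] Some Cayley graph $X$ of $\Gamma$, for a possibly infinite generating set, is a quasi-tree on which the action is acylindrical and non-elementary \cite{Ba}.
\item[(b)] A quasi-tree admits a map to a tree that changes distances by at most an additive constant \cite{Ke}.
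\item[(c)] A subgroup containing a loxodromic element either is virtually cyclic or contains loxodromic elements with disjoint fixed pairs in $\partial X$ \cite[Theorem 1.1]{Os}.
\item[(d)] Each loxodromic element lies in a unique maximal virtually cyclic subgroup. Since $\Gamma$ has no nontrivial finite normal subgroup, there is a loxodromic $g_0$ for which this subgroup is $\langle g_0\rangle$ \cite[Section 5]{Hu}.
\end{itemize}
By (c), the stabilizer of a fixed point $g^\pm$ of a loxodromic element is virtually cyclic. By (d), the stabilizer of $g_0^\pm$ is then $\langle g_0\rangle$. This subgroup has infinitely many conjugates. Distinct conjugates intersect trivially and have disjoint fixed pairs.

\begin{prop}\label{prop:hyp}
A group of type {\rm(H)} has a shadow system.
\end{prop}

\begin{proof}
We use a single index $\iota$ and omit it. Put $N(y)=d(y)=\|y\|$, the distance from $1$ to $y$ in $X$, and let $(\cdot|\cdot)$ be the Gromov product at $1$. Properties (S1) and (S3) are clear. Let $\varphi$ be the map in (b). It changes Gromov products by at most some $C'$. On $\{x:\|x\|\ge r\}$, the condition $(\varphi x|\varphi x')_{\varphi1}\ge r-C'$ is an equivalence relation, and its classes satisfy (S2).

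Fix $E$. Choose conjugates $g_1,g_2,g_3$ of $g_0$ generating distinct subgroups that are disjoint from $E$. The six points $g_i^\pm$ are distinct. By hyperbolicity they have neighborhoods $U_i^\pm$ in $X\cup\partial X$ such that, for some constant $\kappa$:
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{for each $x\in\Gamma$, all but at most one of the six sets $U_i^\pm$}\\
\text{consist of points $z$ with $(x|z)\le\kappa$.}
\end{gathered}
\end{equation}
We also use the identity
\begin{equation}\label{eq:identity}
(x|xz)=\|x\|-(x^{-1}|z).
\end{equation}
Below, $h$ is a large integer, and $O(1)$ terms do not depend on $h$.

\emph{Proof of} (S4). Let $A=\{g\in B_n:\|g\|=D\}$ for an integer $D$. Given $(g,b)\in A\times\Gamma$, choose $i$ by \eqref{eq:generic} so that $(g^{-1}|\cdot)\le\kappa$ on $U_i^+$ and $(b|\cdot)\le\kappa$ on $U_i^-$. Put $u=g_i^h$ and $y=\Phi(g,b)=gub$. For large $h$ we have $(u^{-1}|b)\le\kappa$. By \eqref{eq:identity} we then have $ub\in U_i^+$, so $(g^{-1}|ub)\le\kappa$. Hence
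\[
\|y\|=\|g\|+\|u\|+\|b\|+O(1).
\]
So $g$ and $gu$ are within $O(1)$ of a geodesic $[1,y]$, at distances $D$ and $D+\|u\|+O(1)$ from $1$. If $(g',b')$ gives the same $y$ and $i$, then $g^{-1}g'$ moves both $1$ and $u$ by $O(1)$. For a fixed large $h$, acylindricity bounds the number of such elements, independently of $n$ and $D$. Now apply Lemma \ref{lem:count} and sum over $D$.

\emph{Proof of} (S5). Let $T_i=g_i^hEg_i^{-h}$. For $s\in E^{\pm1}$ we have $sg_i^-\ne g_i^-$, so $(g_i^{-h}|sg_i^{-h})$ is bounded in $h$. By \eqref{eq:identity}, the elements of $T_i$ and their inverses tend to $g_i^+$ as $h\to\infty$. Given $p,q$, choose $i$ so that $(p^{-1}|\cdot)$ and $(q|\cdot)$ are at most $\kappa$ on $U_i^+$. For large $h$ and $t\in T_i$ we have $(t^{-1}|q)\le\kappa$, and so $tq\in U_i^+$. With $y=pq$ and $y'=ptq$, this gives
\[
\|y'\|=\|p\|+\|tq\|+O(1),\qquad \|y^{-1}y'\|=\|q\|+\|tq\|+O(1).
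\]
Thus $(y'|y)=(p|y)+O(1)$ and $\|y'\|\ge\|y\|-\|t\|-O(1)$. This is (S5), once $h$ is fixed.

\emph{Proof of} (S6). Let $i\in\{1,3\}$. By \eqref{eq:identity}, the elements of $T_iT_2$ tend to $g_i^+$ and their inverses tend to $g_2^+$. For large $h$ they are therefore loxodromic, with fixed points near $g_i^+$ and $g_2^+$. So $t\in T_1T_2$ and $t'\in T_3T_2$ have no common nontrivial power. Their centralizers are virtually cyclic, and hence have finite intersection. It follows that $T_1T_2$ or $T_3T_2$ satisfies (S6) for all but finitely many $x$.

For each remaining $x\ne1$, choose a conjugate $g$ of $g_0$ with $\langle g\rangle$ disjoint from $E\cup\{x\}$. As $h'\to\infty$, an element $t\in g^{h'}Eg^{-h'}$ tends to $g^+$, while $xtx^{-1}$ tends to $xg^+\ne g^+$. So $g^{h'}Eg^{-h'}$ works for $x$ when $h'$ is large. We let $\cT$ consist of these finitely many sets, together with $T_1,T_2,T_3,T_1T_2,T_3T_2$.
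\end{proof}

\section{Shadow Systems on Zariski Dense Groups}\label{sec:lin}

\subsection{Structure theory}\label{sec:structure}
Let $K$ be a field, and let $\bG$ be a split simple adjoint group over its prime field. Every group in (L) arises from such a $\bG$ by extending scalars. The abstract group $\bG(\overline K)$ is simple. Fix a split maximal torus $\mathbf A$ and opposite Borel subgroups $\mathbf B^\pm=\mathbf A\mathbf U^\pm$.

For each simple root $\alpha$, let $\rho_\alpha$ be an absolutely irreducible representation whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. Its other weights are obtained from $\chi_\alpha-\alpha$ by subtracting sums of positive roots; see \cite[II.2]{Ja}. It has determinant one, and only the identity acts as a scalar. Choose a basis of weight vectors over the prime field. Let $e_\alpha$ be the highest basis vector and $\phi_\alpha$ the corresponding coordinate. Then $\mathbf U^+$ fixes $e_\alpha$, and $\phi_\alpha\rho_\alpha(b)=\chi_\alpha(b)\phi_\alpha$ for $b\in\mathbf B^-$. By the Bruhat decomposition,
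\begin{equation}\label{eq:cell}
\mathbf B^-\mathbf U^+=\{g:\phi_\alpha(\rho_\alpha(g)e_\alpha)\ne0\text{ for all }\alpha\}.
\end{equation}

Let $\Sigma$ be a finite nonempty set of absolute values on $K$, each either discrete or induced by an embedding in $\mathbb C$. Let $K_v$ be the completion in the first case, and $\mathbb C$ in the second. The norm $\|\cdot\|_v$ of a matrix is the largest absolute value of an entry. There is a bounded subgroup $\mathcal K_v$ with Cartan and Iwasawa decompositions
\[
\bG(K_v)=\mathcal K_vA_v^+\mathcal K_v=\mathbf B^\pm(K_v)\mathcal K_v,
\]
where $A_v^+$ is the set of $z\in\mathbf A(K_v)$ with $|\alpha(z)|_v\ge1$ for all simple roots $\alpha$; see \cite[4.4.3]{BT} for the discrete case. If $y\in\mathcal K_vz\mathcal K_v$ with $z\in A_v^+$, then, with uniform constants,
\begin{equation}\label{eq:gap}
\|\rho_\alpha(y)\|_v\asymp|\chi_\alpha(z)|_v,\qquad
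\|{\wedge^2}\rho_\alpha(y)\|_v\lesssim|\chi_\alpha(z)|_v^2\,|\alpha(z)|_v^{-1}.
\end{equation}

\subsection{General position}\label{sec:general}
In this subsection, $\Gamma<\bG(K)$ is any Zariski dense subgroup, possibly not finitely generated. Let $\mathcal F$ be the $K$-span of all products of at most two entries of the matrices $\rho_\alpha(t)^{\pm1}$, viewed as regular functions of $t\in\bG$. We consider three kinds of requirement on $t$, in which $v\in\Sigma$ and $P,Q$ are arbitrary matrices over $K_v$ of suitable sizes:
\begin{itemize}
\item[(G1)] $\|P\rho_\alpha(t)Q\|_v\ge c\,\|P\|_v\|Q\|_v$;
\item[(G2)] $\|P\,{\wedge^2}\rho_\alpha(t)\,Q\|_v\ge c\,\|PQ\|_v$;
\item[(G3)] $f(t)\neq0$, for a given nonzero $f\in\mathcal F$.
\end{itemize}

\begin{lem}\label{lem:general}
Let $E\subset\Gamma\smallsetminus\{1\}$ be finite and nonempty, and let $b\ge1$. There are $c>0$ and a finite family $\cT$ of $E$-products such that any $b$ requirements of these kinds are met by all elements of some $T\in\cT$.
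\end{lem}

\begin{proof}
We first check that a product of $m=\dim\bG$ nontrivial conjugacy classes $\mathcal C_1,\dots,\mathcal C_m$ of $\bG(\overline K)$ is dense. The closure $Z_j$ of $\mathcal C_1\cdots\mathcal C_j$ is irreducible; put $Z_0=\{1\}$. If $\dim Z_{j+1}=\dim Z_j$, then $Z_jx=Z_{j+1}$ for all $x\in\mathcal C_{j+1}$. So $Z_j$ is invariant under the nontrivial normal subgroup generated by $\mathcal C_{j+1}\mathcal C_{j+1}^{-1}$, and $Z_j=\bG$. Hence $Z_m=\bG$.

For $s\in E^m$, the morphism $t_s(a)=\prod_i a_is_ia_i^{-1}$ from $\bG^m$ to $\bG$ is therefore dominant. Let $n_0=\dim\mathcal F$ and $\mu=bn_0|E|^m$. Choose $a^{(1)},\dots,a^{(\mu)}\in\Gamma^m$ successively so that, for each $s$, any $n_0$ or fewer of the functionals $f\mapsto f(t_s(a^{(j)}))$ on $\mathcal F$ are linearly independent. This is possible because each choice has to avoid only finitely many proper subvarieties of $\bG^m$.

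Norm $\mathcal F\otimes K_v$ by the coordinates in a fixed basis. Any $n_0$ of the functionals for a given $s$ form a basis of the dual. So there is $c_0>0$ such that, for all $v$, $s$ and $f\in\mathcal F\otimes K_v$, fewer than $n_0$ indices $j$ satisfy $|f(t_s(a^{(j)}))|_v<c_0\|f\|_v$. Let $\cT$ consist of the sets $\{t_s(a^{(j)}):s\in E^m\}$. By the choice of $\mu$, any $b$ functions $f$ satisfy $|f(t)|_v\ge c_0\|f\|_v$ simultaneously on all of some $T\in\cT$.

This handles (G3). For (G2), take for $f$ an entry of $P\,{\wedge^2}\rho_\alpha(t)\,Q$ that is largest at $t=1$, and use $\|f\|_v\gtrsim|f(1)|_v$. For (G1), take the entry given by a largest row of $P$ and a largest column of $Q$. The entries of $\rho_\alpha$ are linearly independent by Burnside's theorem, so $\|f\|_v\gtrsim\|P\|_v\|Q\|_v$.
\end{proof}

In a symmetric space, two points with nearby Cartan projections and overlapping shadows are close to each other; see \cite[Section 6]{Sk}. We need a version for valued fields, stated in terms of norms.

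\begin{lem}\label{lem:morse}
Let $v\in\Sigma$ and $c>0$. There is a bounded set $\mathcal C\subset\bG(K_v)$ with the following property. Suppose that $y,p_1,p_2\in\bG(K_v)$ satisfy, for all $\alpha$ and $i=1,2$,
\[
\|\rho_\alpha(y)\|_v\ge c\,\|\rho_\alpha(p_i)\|_v\|\rho_\alpha(p_i^{-1}y)\|_v,\qquad
c\le\frac{\|\rho_\alpha(p_1)\|_v}{\|\rho_\alpha(p_2)\|_v}\le\frac1c .
\]
Then $p_1^{-1}p_2\in\mathcal C$.
\end{lem}

\begin{proof}
We omit $v$. Write $y=kzl$ in the Cartan decomposition, and $k^{-1}p_i=a_iu_ik_i$ with $a_i\in\mathbf A$, $u_i\in\mathbf U^+$ and $k_i\in\mathcal K$. Evaluating $\rho_\alpha(p_i^{-1}y)$ at $\rho_\alpha(l^{-1})e_\alpha$ gives
\[
\|\rho_\alpha(p_i^{-1}y)\|\gtrsim|\chi_\alpha(z)|/|\chi_\alpha(a_i)| .
\]
By the hypothesis and \eqref{eq:gap}, $\|\rho_\alpha(a_iu_i)\|\lesssim|\chi_\alpha(a_i)|$. Now $\phi_\alpha\rho_\alpha(a_iu_i)=\chi_\alpha(a_i)\phi_\alpha\rho_\alpha(u_i)$ and $\phi_\alpha(\rho_\alpha(u_i)e_\alpha)=1$. Therefore
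\[
\|\phi_\alpha\rho_\alpha(u_i)\|\lesssim1,\qquad|\chi_\alpha(a_i)|\asymp\|\rho_\alpha(p_i)\|.
\]
The $\chi_\alpha$ generate a subgroup of finite index in the character group, so $a_1^{-1}a_2$ is bounded.

It remains to bound $u_i$. Write $u_i=bk'$ with $b\in\mathbf B^-$ and $k'\in\mathcal K$. Then $|\chi_\alpha(b)|\asymp\|\phi_\alpha\rho_\alpha(u_i)\|\lesssim1$, so the numbers $\phi_\alpha(\rho_\alpha(k')e_\alpha)=\chi_\alpha(b)^{-1}$ are bounded away from zero. The projection $\mathbf B^-\mathbf U^+\to\mathbf U^+$ is a morphism. By \eqref{eq:cell}, its coordinates at $k'$ are polynomials in the coordinates of $k'$ and the inverses of these numbers. It sends $k'$ to $u_i$, which is thus bounded.
\end{proof}

\subsection{Recovering the factors of a product}
From now on in this section, $\Gamma$ is of type (L). Fix one of the representations $\rho_\alpha$ and call it $(\rho,V)$.

\begin{lem}\label{lem:field}
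The group $\Gamma$ can be realized as a Zariski dense subgroup of $\bG(K)$, where $K$ is a number field or a function field in one variable, in such a way that the following holds. For some $a\in\Gamma$ and some place $v_0$, the eigenvalues of $\rho(a)$ lie in $K$ and do not all have the same absolute value at $v_0$.
\end{lem}

\begin{proof}
Let $\mathbb F$ be the prime field. Suppose that some $\tau=\tr\rho(a)$ is transcendental over $\mathbb F$. Let $K$ be generated by the coordinates of $\Gamma$ and the eigenvalues of $\rho(a)$. Extend $\tau$ to a transcendence basis $\tau,\tau_2,\dots,\tau_r$, and regard $K$ as a function field over $\mathbb F(\tau_2,\dots,\tau_r)$. Since $\det\rho(a)=1$, any pole of $\tau$ will serve as $v_0$.

Suppose now that all traces are algebraic. By Burnside's theorem there is a basis $(\rho(x_i))$ of $\End(V)$ with $x_i\in\Gamma$. The coordinates of $\rho(x)$ in this basis are determined by the numbers $\tr\rho(xx_i)$ and $\tr\rho(x_ix_j)$. By the Nullstellensatz, the $\overline{\mathbb F}$-algebra generated by the coordinates of $\Gamma$ has an $\overline{\mathbb F}$-homomorphism to $\overline{\mathbb F}$. This gives a homomorphism $\varphi:\Gamma\to\bG(\overline{\mathbb F})$ preserving all traces. So $\rho(x)\mapsto\rho(\varphi(x))$ extends to a linear automorphism of $\End(V)$. Hence $\varphi$ is injective, and its image is Zariski dense by comparison of dimensions.

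As $\Gamma$ is infinite and finitely generated, $\mathbb F=\mathbb Q$ and $\varphi(\Gamma)$ is defined over a number field. If all eigenvalues had absolute value one at all places, the traces would be algebraic integers of this field with bounded conjugates. There would be finitely many of them, and $\Gamma$ would be finite. This gives $a$ and $v_0$, after a finite extension of the field.
\end{proof}

Write $V=V^+\oplus V^-$, where $V^+$ is the sum of the generalized eigenspaces of $\rho(a)$ for the eigenvalues of largest absolute value at $v_0$, and $V^-$ is the sum of the others. Both are nonzero. Fix $K$-bases of $V^\pm$, and let $Z(x)$ be the block of $\rho(x)$ that maps $V^+$ to $V^-$. Let $\Sigma$ be a finite set of places containing $v_0$ and the archimedean ones, outside which all the matrices $Z(x)$, $x\in\Gamma$, are integral. It exists by finite generation.

A \emph{layer} is a subset of $\Gamma$ on which each function $\log\|\rho_\alpha(\cdot)\|_v$, $v\in\Sigma$, varies by at most $1$.

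\begin{prop}\label{prop:recover}
For every finite nonempty $E\subset\Gamma\smallsetminus\{1\}$ there are a constant $C$, elements $w(g)\in\Gamma$ for $g\in\Gamma$, and $E$-products $T(g,b)$ for $g,b\in\Gamma$, such that:
\begin{itemize}
\item[(1)] only finitely many elements $w(g)$ and sets $T(g,b)$ occur;
\item[(2)] for every layer $A$ and $y\in\Gamma$, at most $C$ pairs $(g,b)\in A\times\Gamma$ satisfy $y\in g\,w(g)\,T(g,b)\,b$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\cT$ and $c$ from Lemma \ref{lem:general}, allowing one requirement for each pair $(\alpha,v)$ and one more. Let $m=(\dim V)^2$ and $u=a^h$. The integer $h$ will be chosen last, and implied constants do not depend on it.

Given $g$, we choose $f_1,\dots,f_m\in\bigcup\cT$ successively. Write $z_0=1$ and $z_j=f_1u\cdots f_ju$. Let $\Gamma_j$ be the subgroup of $\Gamma$ preserving each of the subspaces $\rho(z_i)V^+$, $1\le i\le j$. By (G1) we can require, for all $\alpha$ and $v$,
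\[
\|\rho_\alpha(gz_j)\|_v\ge c\,\|\rho_\alpha(gz_{j-1})\|_v\|\rho_\alpha(u)\|_v .
\]
If $\Gamma_{j-1}$ contains some $x\ne1$, we also require $Z(f_j^{-1}z_{j-1}^{-1}xz_{j-1}f_j)\neq0$. This can be imposed by (G3), because the conjugates of $x$ generate $\bG(\overline K)$, which does not preserve $V^+$. Since $u$ preserves $V^+$, the requirement says that $x$ does not preserve $\rho(z_j)V^+$. Thus the span of $\rho(\Gamma_j)$ is smaller than that of $\rho(\Gamma_{j-1})$. As $m=\dim\End(V)$, we get $\Gamma_m=\{1\}$.

Put $w(g)=z_m$. Choose $T(g,b)$ by (G1), with $P=\rho_\alpha(gz_m)$ and $Q=\rho_\alpha(b)$. For $t\in T(g,b)$ and $y=gz_mtb$ we then have
\begin{equation}\label{eq:aligned}
\|\rho_\alpha(y)\|_v\gtrsim\|\rho_\alpha(g)\|_v\,\|\rho_\alpha(u)\|_v^m\,\|\rho_\alpha(b)\|_v .
\end{equation}

Suppose that $(g,b)$ and $(g',b')$ in $A\times\Gamma$ give the same $y$, with the same $f_1,\dots,f_m,t$. It suffices to show that $g=g'$. By construction,
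\[
\|\rho_\alpha(gz_j)\|_v\asymp\|\rho_\alpha(g)\|_v\|\rho_\alpha(u)\|_v^j\asymp\|\rho_\alpha(g'z_j)\|_v .
\]
Together with \eqref{eq:aligned} and submultiplicativity, this verifies the hypotheses of Lemma \ref{lem:morse} for $p_1=gz_j$ and $p_2=g'z_j$. So the elements $x_j=z_j^{-1}g^{-1}g'z_j$, $0\le j\le m$, are bounded at every $v\in\Sigma$, independently of $h$. For $j\ge1$ the same then holds for
\[
x_j'=f_j^{-1}x_{j-1}f_j=ux_ju^{-1}.
\]
Let $a_\pm$ be the restriction of $\rho(a)$ to $V^\pm$. Then $Z(x_j')=a_-^h\,Z(x_j)\,a_+^{-h}$, and $\|a_-^h\|_{v_0}\|a_+^{-h}\|_{v_0}\to0$ as $h\to\infty$. So the entries of $Z(x_j')$ are integral outside $\Sigma$, uniformly bounded on $\Sigma$, and uniformly small at $v_0$. For a fixed large $h$, the product formula forces $Z(x_j')=0$. Thus $g^{-1}g'\in\Gamma_m=\{1\}$.
\end{proof}

\subsection{Construction of the shadow system}

\begin{prop}\label{prop:lin}
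A group of type {\rm(L)} has a shadow system.
\end{prop}

\begin{proof}
Define
\[
N(y)=\sum_{v\in\Sigma}\sum_\alpha\big(\log^+\|\rho_\alpha(y)\|_v+\log^+\|{\wedge^2}\rho_\alpha(y)\|_v\big).
\]
All these matrices have determinant one, so $\log^+$ differs from $\log$ by a bounded amount here. Let $\mathcal I$ be the set of triples $\iota=(v,\alpha,\pi)$, where $\pi$ is a pair of distinct rows of $\rho_\alpha$. Given $\iota$, let $P_x$ be the matrix formed by these two rows of $\rho_\alpha(x)$, and omit $v$ from the norms.

For nonzero matrices $P,P'$ with two rows, let $P\wedge P'$ be the matrix of the determinants $\det(e,e')$, where $e$ is a column of $P$ and $e'$ a column of $P'$. Put
\[
\mathsf D(P,P')=\frac{\|P\wedge P'\|}{\|P\|\,\|P'\|},\qquad (x|y)_\iota=-\log\mathsf D(P_x,P_y),
\]
\[
d_\iota(y)=2\log\|P_y\|-\log\|{\wedge^2}\rho_\alpha(y)\|.
\]
The number $(x|y)_\iota$ is finite because $P_x$ has rank two. The nonzero entries of $P_y\wedge P_y$ are, up to sign, entries of ${\wedge^2}\rho_\alpha(y)$. So $d_\iota(y)\le(y|y)_\iota$.

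\emph{Proof of} (S1). Apply the identity
\[
\det(e,e'')\,e'=\det(e,e')\,e''+\det(e',e'')\,e
\]
with $e'$ a largest column of $P'$. It gives $\mathsf D(P,P'')\le\mathsf D(P,P')+\mathsf D(P',P'')$, and the ultrametric inequality when $v$ is discrete. Replacing $P_x$ by $P_{xs}=P_x\rho_\alpha(s)$ changes $\mathsf D$ by a bounded factor. Finally $(1|y)_\iota=0$.

\emph{Proof of} (S2). If $v$ is discrete, take the classes of the equivalence relation $(x|x')_\iota\ge r$. If $K_v=\mathbb C$, then $\mathsf D$ induces on single columns a metric on $\mathbb P^1(\mathbb C)$, comparable to the round one. Let $\vartheta(x)$ be the class of a largest column of $P_x$. By the triangle inequality,
\[
\mathsf D(\vartheta x,\vartheta y)\le\mathsf D(P_x,P_y)\le\mathsf D(P_x,P_x)+\mathsf D(\vartheta x,\vartheta y)+\mathsf D(P_y,P_y).
\]
Partition $\mathbb P^1(\mathbb C)$ into sets of diameter at most $e^{-r}$, so that each ball of radius $e^{-r}$ meets a uniformly bounded number of them. Their preimages under $\vartheta$ in $\{x:(x|x)_\iota\ge r\}$ are the cells.

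\emph{Proof of} (S3). The upper bound on $N$ is clear. Let $z_v\in A_v^+$ be the Cartan component of $y$. Every weight is a rational combination of simple roots, so $N(y)\lesssim1+\max_{v,\alpha}\log|\alpha(z_v)|_v$. Take $(v,\alpha)$ attaining this maximum, and let $\pi$ include a row with a largest entry of $\rho_\alpha(y)$. By \eqref{eq:gap}, $d_\iota(y)\ge\log|\alpha(z_v)|_v-O(1)$.

\emph{Proof of} (S4). By Proposition \ref{prop:recover} and Lemma \ref{lem:count}, a layer contained in $B_n$ has $O(e^{\omega n})$ elements. The set $\{N\le D\}$ is covered by $O\big((1+D)^{|\Sigma|\dim\mathbf A}\big)$ layers.

\emph{Proof of} (S5) \emph{and} (S6). We take $\cT$ from Lemma \ref{lem:general}; the number of requirements below is bounded independently of $p$ and $q$. Let $y=pq$, $y'=ptq$ and $Q=\rho_\alpha(q)$. Then
\[
P_{y'}=P_p\,\rho_\alpha(t)\,Q,\qquad P_y\wedge P_{y'}=(P_y\wedge P_p)\,\rho_\alpha(t)\,Q .
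\]
Imposing (G1) on both products gives $\|P_{y'}\|\asymp\|P_p\|\|Q\|$ and $\|P_y\wedge P_{y'}\|\asymp\|P_y\wedge P_p\|\|Q\|$. Hence $(y'|y)_\iota=(p|y)_\iota+O(1)$.

In $d_\iota+N$, the negative term of $d_\iota$ cancels against a term of $N$, up to a bounded error. What remains is a sum of logarithms of norms of $P_y$, of matrices $\rho_\beta(y)$ and of matrices ${\wedge^2}\rho_\beta(y)$, with positive coefficients. By (G1) and (G2), we can arrange that none of them decreases by more than a constant when $y$ is replaced by $y'$. This proves (S5).

If $x\ne1$, then $\rho(x)$ is not scalar. So some entry of $\rho(x)\rho(t)-\rho(t)\rho(x)$ is a nonzero element of $\mathcal F$, and (G3) gives (S6).
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem will follow from the next statement, in which no field appears.

\begin{thm}\label{thm:span}
Suppose that $\Gamma$ has a shadow system and $\omega>0$. For every finite nonempty $E\subset\Gamma\smallsetminus\{1\}$ and all large $n$, there is $R\subset\Gamma$ with
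\[
B_n\subset\cl(R)\qquad\text{and}\qquad|R|<e^{\omega n}.
\]
\end{thm}

Fix $E$, and take $\cT$ and $C$ as in (S5) and (S6). Let $k$ be the largest cardinality of a set in $\cT$, and $L$ the largest word length of an element of $\bigcup\cT$. Call $y=pq$ a \emph{cut} if $|y|=|p|+|q|$. For a cut and $T\in\cT$, we have $pTq\subset B_{|y|+L}$, and $y\in\cl(pTq)$ by Lemma \ref{lem:closure}. We first treat the elements with $N$ large, and then the rest.

\begin{prop}\label{prop:deep}
There is $D_0>0$ such that, for every $n$, some set $R'$ with $|R'|\le\frac14e^{\omega n}$ satisfies
\[
\{y\in B_{n+L}:N(y)\ge D_0\}\subset\cl(R').
\]
\end{prop}

\begin{proof}
\textbf{Step 1: constants and levels.} Put $W=2C+4\sigma$ and $\eta=e^{-6\sigma\omega L-1}$. Choose $\theta\in(0,1)$ with $2(\sigma\theta)^{1/2}\le\eta$. Then choose an integer $\nu\ge1$ so large that
\[
\varepsilon=(1-\theta^k)^\nu\qquad\text{and}\qquad\Delta=(\nu+1)W
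\]
satisfy $2k\varepsilon^{1/2}\le\eta$ and $\Delta\ge\sigma L$. Let $D_0\ge4\sigma\Delta$, to be specified at the end. For $\ell\ge0$ define
\[
D_\ell=\Big(1+\frac1{2\sigma}\Big)^\ell D_0,\qquad
J_\ell=\Big\lfloor\frac{D_\ell}{4\sigma\Delta}\Big\rfloor,\qquad
m_\ell=n+L+L\sum_{i<\ell}J_i .
\]
Since $\sum_{i\le\ell}D_i\le3\sigma D_\ell$ and $J_\ell\ge1$, we have
\begin{equation}\label{eq:sum}
\sum_{i\le\ell}J_i\le\frac{3D_\ell}{4\Delta}\le6\sigma J_\ell .
\end{equation}
Consider the sets
\[
X_\ell=\{y\in B_{m_\ell}:D_\ell\le N(y)<D_{\ell+1}\}\ \subset\
Y_\ell=\{y\in B_{m_{\ell+1}}:N(y)<D_{\ell+1}\}.
\]
By (S3) and \eqref{eq:sum}, $N\le\sigma(1+n+L)+\frac34D_\ell$ on $B_{m_\ell}$. So $X_\ell$ is empty for large $\ell$. We will find sets $R_\ell$ with
\begin{equation}\label{eq:level}
X_\ell\subset\cl\Big(R_\ell\cup\bigcup_{\ell'>\ell}X_{\ell'}\Big),\qquad
|R_\ell|\le(|\mathcal I|+1)\,\eta^{J_\ell}\,|Y_\ell| .
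\end{equation}
Fix $\ell$ and write $J=J_\ell$. Call $y$ an \emph{exit} if $N(y)\ge D_{\ell+1}$. An exit in $B_{m_{\ell+1}}$ belongs to $X_{\ell'}$ for some $\ell'>\ell$.

\textbf{Step 2: options.} Fix $x\in X_\ell$. By (S3), choose $\iota$ with $d_\iota(x)\ge D_\ell/\sigma-\sigma$, and omit $\iota$ from the products. Suppose that $y$ is obtained from $x$ by at most $J$ replacements $pq\mapsto ptq$, each made at a cut and with $t$ in the set provided by (S5). Then $y\in B_{m_{\ell+1}}$. If $y$ is not an exit, (S5) gives
\begin{equation}\label{eq:depth}
(y|y)\ge d_\iota(y)\ge d_\iota(x)-(D_{\ell+1}-D_\ell)-JC\ge\frac{D_\ell}{2\sigma}-\sigma-JC\ge J\Delta .
\end{equation}

Let $1\le j\le J$, and let $y$ be a non-exit obtained by at most $j-1$ replacements. Put $r_i=(j-1)\Delta+iW$ for $1\le i\le\nu$. As $p$ runs along a word geodesic from $1$ to $y$, the number $(p|y)$ goes from at most $\sigma$ to at least $J\Delta$, in steps of size at most $\sigma$. So there are cuts $y=p_iq_i$ with $|(p_i|y)-r_i|\le\sigma$. Take $T_i$ from (S5), and call $O_i=p_iT_iq_i$ the $i$-th \emph{option} of $y$ in round $j$. We fix these choices in advance for all $y$ and $j$. They satisfy
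\begin{equation}\label{eq:branch}
|(y'|y)-r_i|\le C+\sigma\qquad(y'\in O_i).
\end{equation}

By \eqref{eq:depth}, every non-exit in an option lies in an $(\iota,j\Delta)$-cell. No cell meets two different options. Indeed, if $y'\in O_i$ and $y''\in O_{i'}$ were in one cell, with $i<i'$, then (S1), (S2) and \eqref{eq:branch} would give
\[
r_i+C+\sigma\ge(y'|y)\ge\min\{j\Delta-\sigma,\ r_{i'}-C-\sigma\}-\sigma\ge r_i+W-C-2\sigma,
\]
contrary to the choice of $W$.

\textbf{Step 3: random marks.} For every index $\iota'\in\mathcal I$ and $1\le j\le J$, mark each $(\iota',j\Delta)$-cell with probability $\theta$, all marks being independent. The same marks are used for all $x\in X_\ell$.

We build a tree with root $x$ in $J$ rounds. Exits have no children. Let $y$ be a non-exit of generation $j-1$. Call one of its round $j$ options \emph{available} if all the non-exits in it lie in marked $(\iota,j\Delta)$-cells. If some option is available, the children of $y$ are the elements of the first such option. Otherwise the round \emph{fails} at $y$, and the only child is a copy of $y$. In either case $y$ is in the closure of its children. So $x$ is in the closure of the leaves.

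Generation $j-1$ depends only on the marks of the earlier rounds. The options of a node involve disjoint sets of at most $k$ cells. Hence, given the earlier marks, round $j$ fails at a given node with probability at most $\varepsilon$. Order the children of each node, so that a branch is described by a sequence in $\{1,\dots,k\}^J$. Call $x$ \emph{unlucky} if some branch has at least $J/2$ failures. Summing over the sequences and the sets of failing rounds gives
\[
\mathbb P(x\text{ is unlucky})\le k^J2^J\varepsilon^{J/2}\le\eta^J .
\]

\textbf{Step 4: the leaves.} Say that $y\in Y_\ell$ is \emph{selected} if, for some $\iota'\in\mathcal I$ and at least $J/2$ values of $j$, a marked $(\iota',j\Delta)$-cell contains an element $z$ with $(z|y)_{\iota'}\ge j\Delta$. By (S2) and the independence of the rounds,
\[
\mathbb P(y\text{ is selected})\le|\mathcal I|\,2^J(\sigma\theta)^{J/2}\le|\mathcal I|\,\eta^J .
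\]

Let $x=y_0,y_1,\dots,y_J$ be a branch ending at a non-exit. For $j<J$ we have $(y_j|y_{j+1})\ge j\Delta+\sigma$. This follows from \eqref{eq:depth} if round $j+1$ fails, and from \eqref{eq:branch} otherwise. Also $(y_J|y_J)\ge J\Delta$. Downward induction using (S1) gives
\[
(y_j|y_J)\ge\min\{j\Delta+\sigma,\ (j+1)\Delta\}-\sigma=j\Delta\qquad(j<J).
\]
If round $j$ does not fail on this branch, then $y_j$ lies in a marked $(\iota,j\Delta)$-cell. Consequently, unless $x$ is unlucky, every leaf is an exit or is selected.

Let $R_\ell$ consist of the selected elements of $Y_\ell$ and the unlucky elements of $X_\ell$. The inclusion in \eqref{eq:level} holds for every marking. The bound on $|R_\ell|$ holds in expectation, and hence for some marking.

\textbf{Step 5: summing over levels.} Let $R'=\bigcup_\ell R_\ell$. By downward induction on $\ell$, every $X_\ell$ is contained in $\cl(R')$. These sets cover $\{y\in B_{n+L}:N(y)\ge D_0\}$. By (S4), \eqref{eq:sum} and the choice of $\eta$,
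\[
|R'|\le(|\mathcal I|+1)\,\sigma e^{\omega L}\,e^{\omega n}\sum_{\ell\ge0}(1+D_{\ell+1})^\sigma e^{-J_\ell}.
\]
The last sum does not depend on $n$, and it tends to $0$ as $D_0\to\infty$. We choose $D_0$ so that $|R'|\le\frac14e^{\omega n}$.
\end{proof}

\begin{lem}\label{lem:disjoint}
For every $\nu'\ge1$ there is $m$ such that each $y$ with $|y|\ge m$ has $\nu'$ cuts $y=p_iq_i$ for which the sets $p_iTq_i$ are pairwise disjoint, for some $T\in\cT$.
\end{lem}

\begin{proof}
Consider the vertices of a word geodesic from $1$ to $y$. By (S6), we can color each pair $\{p,p'\}$ of them by a set $T\in\cT$ none of whose elements commutes with $p^{-1}p'$. If $|y|$ is large, Ramsey's theorem gives $\nu'(k^2+1)$ vertices all of whose pairs have the same color $T$. On these vertices, $p\mapsto ptp^{-1}$ is injective for each $t\in T$. So each of the sets $pTp^{-1}y$ meets at most $k^2$ of the others, and $\nu'$ of them are pairwise disjoint.
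\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Take $D_0$ and $R'$ from Proposition \ref{prop:deep}, and let $Y=\{y\in B_{n+L}:N(y)<D_0\}$. By (S4), $|Y|\le C_0e^{\omega n}$, with $C_0\ge1$ independent of $n$. Put $\theta'=1/(8C_0)$. Choose $\nu'$ with $(1-(\theta')^k)^{\nu'}\le\theta'$, and take $m$ from Lemma \ref{lem:disjoint}.

Mark the elements of $Y$ independently with probability $\theta'$. For $y\in Y\cap B_n$ with $|y|\ge m$, fix $\nu'$ disjoint sets $p_iTq_i\subset B_{n+L}$ as in the lemma. Call $y$ \emph{missed} if each of them contains an unmarked element of $Y$. This has probability at most $\theta'$. So, for some marking, the set $R''$ of marked or missed elements has cardinality at most $2\theta'|Y|\le\frac14e^{\omega n}$.

Let $R=R'\cup R''\cup B_m$. All of $B_{n+L}\smallsetminus Y$ lies in $\cl(R')$. If $y\in Y\cap B_n$ is not in $R$, then one of its sets $p_iTq_i$ consists of marked elements and elements of $B_{n+L}\smallsetminus Y$, so $y\in\cl(R)$. Thus $B_n\subset\cl(R)$. Finally $|R|\le\frac12e^{\omega n}+|B_m|$, where $m$ does not depend on $n$. Since $\omega>0$, this is less than $e^{\omega n}$ for large $n$.
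\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:hyp} and \ref{prop:lin}, $\Gamma$ has a shadow system. Apply Theorem \ref{thm:span} to a finite nonempty $E\subset\Gamma\smallsetminus\{1\}$ containing $FF^{-1}\smallsetminus\{1\}$, and put $\epsilon=\omega-\frac1n\log|R|>0$. Lemma \ref{lem:module} gives (1). If a nonzero element supported in $F$ annihilates a cyclic module, then that module satisfies the hypothesis of (1). This gives (2) and the last assertion.
\end{proof}

\section{Growth of Confined Subgroups}\label{sec:app}

Let $H<\Gamma$ be confined, and let $E\subset\Gamma\smallsetminus\{1\}$ be a finite set meeting every conjugate of $H$. Then so does each $aEa^{-1}$. Taking products, we see that
\begin{equation}\label{eq:meets}
\text{every $E$-product meets every conjugate of $H$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cogrowth}]
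For each $g$ there is $f\in E$ with $Hgf=Hg$. So Theorem \ref{thm:main}(1) applies to $\Bbbk[H\backslash\Gamma]$ with $F=E\cup\{1\}$. It gives $\omega(H\backslash\Gamma)<\omega(\Gamma)$, which is the second inequality.

Let $c_n$ be the number of cosets $Hg$ that meet $B_n$. By the Cauchy--Schwarz inequality, at least $|B_n|^2/c_n$ pairs $(g,g')\in B_n\times B_n$ satisfy $Hg=Hg'$. For such a pair, use Proposition \ref{prop:recover}, and put $w=w(g)$ and $b=(g'w)^{-1}$. By \eqref{eq:meets} there is $t\in T(g,b)\cap(gw)^{-1}H(gw)$. Then
\[
y=gwtb=(gw)t(gw)^{-1}\cdot g(g')^{-1}\in H\cap B_{2n+L'},
\]
where $L'$ is a constant. The ball $B_n$ is covered by $O(n^r)$ layers, with $r=|\Sigma|\dim\mathbf A$, and $(g,b)$ determines $(g,g')$. So each $y$ arises from $O(n^r)$ pairs. Therefore
\[
|H\cap B_{2n+L'}|\gtrsim\frac{|B_n|^2}{n^r\,c_n},
\]
and $2\omega(H)\ge2\omega(\Gamma)-\omega(H\backslash\Gamma)$.
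\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
There is a complex simple adjoint group $\bG$ such that $G$ is either $\bG(\mathbb C)$ or the identity component of a real form of it. In both cases $\Gamma$ is discrete and Zariski dense in $\bG(\mathbb C)$. We use Sections \ref{sec:structure} and \ref{sec:general} with $K=\mathbb C$, letting $\Sigma$ consist of the usual absolute value, and we define layers accordingly.

Let $o$ be a point of the symmetric space of $G$, and let $\Gamma(R)$ be the set of $g\in\Gamma$ with $d(o,go)\le R$. Thus $\delta(H)=\limsup\frac1R\log|H\cap\Gamma(R)|$, and similarly for $\Gamma$. By Lemma \ref{lem:general} and \eqref{eq:meets}, for each $g\in\Gamma$ there is $t\in g^{-1}Hg$, taken from a fixed finite set, such that $y=gtg^{-1}$ satisfies
\[
\|\rho_\alpha(y)\|\gtrsim\|\rho_\alpha(g)\|\,\|\rho_\alpha(g^{-1})\|\asymp\|\rho_\alpha(g)\|\,\|\rho_\alpha(g^{-1}y)\|
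\]
for all $\alpha$. By Lemma \ref{lem:morse} and discreteness, the map $g\mapsto y$ has fibers of uniformly bounded size on each layer. Since $\log\|\rho_\alpha(g)\|=O(1+d(o,go))$, the set $\Gamma(R)$ is covered by $O(R^{\dim\mathbf A})$ layers for $R\ge1$. Its image lies in $H\cap\Gamma(2R+C)$ for a constant $C$. Hence
\[
|H\cap\Gamma(2R+C)|\gtrsim R^{-\dim\mathbf A}\,|\Gamma(R)|,
\]
which gives $2\delta(H)\ge\delta(\Gamma)$.
\end{proof}

\begin{thebibliography}{CGYZ}

\bibitem[AMS]{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem[AC]{AC} G. N. Arzhantseva and C. H. Cashen, \emph{Cogrowth for group actions with strongly contracting elements}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[ACT]{ACT} G. N. Arzhantseva, C. H. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015).

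\bibitem[AL]{AL} G. N. Arzhantseva and I. G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. 241 (2002).

\bibitem[BO]{BO} Yu. Bahturin and A. Olshanskii, \emph{Actions of maximal growth}, Proc. Lond. Math. Soc. 101 (2010).

\bibitem[Ba]{Ba} S. H. Balasubramanya, \emph{Acylindrical group actions on quasi-trees}, Algebr. Geom. Topol. 17 (2017).

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. Inst. Hautes \'Etudes Sci. 41 (1972).

\bibitem[Ch]{Ch} V. Chaynikov, \emph{Actions of maximal growth of hyperbolic groups}, arXiv:1201.1349.

\bibitem[CGYZ]{CGYZ} I. Choi, I. Gekhtman, W. Yang and T. Zheng, \emph{Confined subgroups in groups with contracting elements}, arXiv:2405.09070.

\bibitem[DO]{DO} S. Dey and H. Oh, with an appendix by K. Tsouvkas, \emph{Directional growth of coamenable normal subgroups: counterexamples and rigidity}, arXiv:2606.01459.

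\bibitem[DY1]{DY1} L. Ding and W. Yang, \emph{Growth gaps for quotients by confined subgroups}, arXiv:2409.10268.

\bibitem[DY2]{DY2} L. Ding and W. Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.

\bibitem[DY3]{DY3} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[FS]{FS} K. Fujiwara and Z. Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. 233 (2023).

\bibitem[GH]{GH} R. Grigorchuk and P. de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems 3 (1997).

\bibitem[Hu]{Hu} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016).

\bibitem[JM]{JM} J. Jaerisch and K. Matsuzaki, \emph{Growth and cogrowth of normal subgroups of a free group}, Proc. Amer. Math. Soc. 145 (2017).

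\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KT]{KT} J. Katz and L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing, 2000.

\bibitem[Ke]{Ke} A. Kerr, \emph{Tree approximation in quasi-trees}, Groups Geom. Dyn. 17 (2023).

\bibitem[Os]{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Q]{Q} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem[Sa]{Sa} A. Sambusetti, \emph{Growth tightness of free and amalgamated products}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Sk]{Sk} A. Skenderi, \emph{Asymptotically large free semigroups in Zariski dense discrete subgroups of Lie groups}, arXiv preprint, 2025.

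\bibitem[Ya]{Ya} W. Yang, \emph{Growth tightness for groups with contracting elements}, Math. Proc. Cambridge Philos. Soc. 157 (2014).

\end{thebibliography}

\end{document}
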